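# A short proof of the multiplicity theorem for BV solutions of a prescribed curvature Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boscaggin, Colasuonno and De Coster proved that the Neumann problem for $-(u'/\sqrt{1+u'^2})'=a(x)f(u)$ has $2k$ positive BV solutions that oscillate around the positive zero $u_0$ of $f$ and have continuous energy, provided that $f'(u_0)>\lambda_{k+1}$ and one of two size conditions on $f$ holds. We give a short elementary proof, which also shows that the size conditions are unnecessary. We shoot with a single locally Lipschitz system whose trajectories trace the graphs of the solutions by arc length, jumps included.

## 1. The theorem

Consider the problem

$$
-\Big(\frac{u'}{\sqrt{1+u'^2}}\Big)'=a(x)f(u),\quad u>0\quad\text{in }(0,1),\qquad u'(0)=u'(1)=0, \tag{P}
$$

where $a>0$ on $[0,1]$ and, for some $u_0>0$,

$$
f(0)=f(u_0)=0,\qquad f<0\ \text{ on }(0,u_0),\qquad f>0\ \text{ on }(u_0,\infty). \tag{F}
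$$

We use the definitions of [2]. For $v\in BV(0,1)$ let

$$
J(v)=\int_0^1\sqrt{1+|Dv|^2}:=\sup\Big\{\int_0^1(vg'+h)\,dx:\ g,h\in C_c^1(0,1),\ g^2+h^2\le1\Big\}.
$$

A positive function $u\in BV(0,1)$ is a *BV solution* of (P) if

$$
J(v)\ge J(u)+\int_0^1a\,f(u)(v-u)\,dx\qquad\text{for all }v\in BV(0,1). \tag{1}
$$

Put $F(y)=\int_{u_0}^yf$. The *energy* of $u$, at points where $u$ is differentiable, is

$$
\mathcal E(x)=1-\frac1{\sqrt{1+u'(x)^2}}+a(x)F(u(x)).
$$

Let $0=\lambda_1<\lambda_2<\cdots$ be the Neumann eigenvalues of $-\phi''=\lambda a\phi$ on $(0,1)$.

**Theorem.** *Let $a:[0,1]\to(0,\infty)$ be Lipschitz. Let $f:[0,\infty)\to\mathbb R$ be locally Lipschitz, satisfy (F), and be differentiable at $u_0$ with $f'(u_0)>\lambda_{k+1}$. Fix $j\in\{1,\dots,k\}$ and $\eta\in\{-1,1\}$, and put $\eta_i=(-1)^i\eta$.*

*Then there are a BV solution $u$ of (P), with $\inf u>0$, and points $0=x_0<x_1<\dots<x_j<x_{j+1}=1$ with the following properties.*

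* **(a)** *On $\Omega=[0,1]\setminus\{x_1,\dots,x_j\}$ the function $u$ is $C^2$ and solves the equation, and $u'(0)=u'(1)=0$.*
* **(b)** *$\eta_i(u-u_0)>0$ on $(x_i,x_{i+1})$ for $i=0,\dots,j$.*
* **(c)** *For each $i=1,\dots,j$, one of the following holds:*
  * *(i) $u(x_i)=u_0$ and $u\in C^2((x_{i-1},x_{i+1}))$;*
  * *(ii) $\eta_iu(x_i^-)\le\eta_iu_0\le\eta_iu(x_i^+)$, and both one-sided derivatives of $u$ at $x_i$ equal $\eta_i\cdot\infty$.*
* **(d)** *$\mathcal E$ extends continuously to $[0,1]$.*

*By (b), the $2k$ choices of $(j,\eta)$ give $2k$ distinct non-constant solutions.*

### The previous result

The best previous result, and the only proof that I know of, is due to Boscaggin, Colasuonno and De Coster [2, Theorem 1.1]. It has the same conclusions. Their part (I) is the case $\eta=-1$, their part (II) is the case $\eta=1$, and their part (III) is (d). They assume that $a$ and $f$ are $C^1$ and that one of the following conditions holds:

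* $(f_{\rm ap})$: $F(\bar u)=C_aF(0)$ for some $\bar u>u_0$, where $C_a\ge1$ is an explicit constant depending on $a$;
* $(f_{\rm ap})'$: $\|a\|_{L^1}\max f^-<1$.

Their proof replaces the curvature operator by a sequence of uniformly elliptic operators, in the spirit of [1], and solves each approximate problem by shooting. Most of the work lies in the passage to the limit. This needs $W^{1,1}$ bounds, compactness and strict convergence in BV, a proof that the crossings of $u_0$ neither merge nor disappear, and convergence of the derivatives and of the energies. Properties (a) and (c) are then deduced from the regularity theory for BV solutions of López-Gómez and Omari (see [7]).

### What is new

1. **The proof.** It uses no approximate problems, so the passage to the limit disappears. It also uses no compactness or regularity theory in BV. Its tools are the Cauchy–Lipschitz theory, Sturm's oscillation theorem, and the density of $C^1_c$ in $W_0^{1,1}$.
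2. **The hypotheses.** Neither $(f_{\rm ap})$ nor $(f_{\rm ap})'$ is needed, and the $C^1$ assumptions are relaxed at no extra cost.

The idea is as follows. In terms of arc length, (P) says that the tangent angle $W$ of the graph satisfies $\dot W=-af(u)$. When $|W|$ passes $\pi/2$, this curve overhangs and is no longer a graph. We let $W$ continue to evolve by the same law, but we hold the *direction of motion* vertical for as long as $|W|\ge\pi/2$. The resulting system is locally Lipschitz. Its vertical segments are the jumps of $u$, and the energy is automatically conserved along them.

Several ingredients are classical. Arc length and tangent angle are standard variables in capillarity [6]. Filling in jumps by segments is the graph completion used in impulsive control [4]. Shooting combined with linearization at $u_0$ follows [2, 3]. For constant $a$, the introduction of [2] describes jumps as switches between components of one energy level. The new ingredient is system (2) below, which makes such jumps part of a continuous flow, also for non-constant $a$.

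## 2. The flow

Extend $a$ to $\mathbb R$ by its endpoint values, and put $\alpha=\min a$ and $\beta=\max a$. Extend $f$ by $0$ on $(-\infty,0)$. For $w\in\mathbb R$ let $\bar w$ be the point of $[-\pi/2,\pi/2]$ nearest to $w$, and set

$$
c(w)=\cos\bar w,\qquad s(w)=\sin\bar w,\qquad K(w)=\int_0^ws .
$$

The function $K$ is even and strictly increasing in $|w|$, and $K(w)=1-\cos w$ for $|w|\le\pi/2$.

For $d\ge0$ consider

$$
\dot X=c(W),\qquad \dot U=s(W),\qquad \dot W=-a(X)f(U),\qquad (X,U,W)(0)=(0,d,0). \tag{2}
$$

The vector field is locally Lipschitz, $\dot X\ge0$, and $\dot X^2+\dot U^2=1$. Thus $X$ and $U$, and hence $W$, are bounded on bounded time intervals. The solution is therefore unique and global, and it depends continuously on $d$ in $C^1([0,T])$ for every $T$. If $f(d)=0$, the solution is $(t,d,0)$. Every solution satisfies

$$
\frac{d}{dt}K(W)=-a(X)f(U)\,\dot U. \tag{3}
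$$

From now on let $d>0$ and $d\ne u_0$, and put $\eta=\operatorname{sgn}(d-u_0)$ and $\eta_i=(-1)^i\eta$.

**Lemma 1 (shape).** *All zeros of $W$ are simple. List those in $[0,\infty)$ as $0=t_0<t_1<\cdots$, and put $t_i=\infty$ if there is no $i$-th positive zero. If $i\ge1$ and $t_i<\infty$, then on $[t_{i-1},t_i]$:*

* *$U$ is positive, $\eta_iU$ is strictly increasing, and $U(\sigma_i)=u_0$ at exactly one time $\sigma_i\in(t_{i-1},t_i)$;*
* *$|W|=\eta_iW$ increases strictly up to time $\sigma_i$ and decreases strictly afterwards.*

*Proof.* Suppose that $W(\tau)=\dot W(\tau)=0$. Then $f(U(\tau))=0$, so by uniqueness the solution is $(X(\tau)+t-\tau,\,U(\tau),\,0)$. This gives $f(d)=0$, a contradiction.

Since $\dot W(0)$ has sign $-\eta$ and the zeros are simple, $W$ has sign $\eta_i$ on $(t_{i-1},t_i)$. So does $\dot U=s(W)$. Moreover $\dot W(t_i)$ has sign $-\eta_i$, so $f(U(t_i))$ has sign $\eta_i$. Likewise $f(U(t_{i-1}))$ has sign $-\eta_i$. Thus $U$ moves strictly monotonically between a value in $(0,u_0)$ and a value in $(u_0,\infty)$. The last assertion follows from $\dot W=-a(X)f(U)$ and (F). ∎

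**Lemma 2 (a priori bound).** *There is $R>0$, depending only on $a$ and $f$, such that if $j\ge1$, $t_j<\infty$ and $X(t_j)\le1$, then*

$$
0<U\le R\ \text{ on }[0,t_j]\qquad\text{and}\qquad t_j\le1+jR .
$$

*Proof.* Fix $1\le i\le j$. By Lemma 1, $U$ maps $[t_{i-1},t_i]$ bijectively onto an interval $[m,M]$ with $0<m<u_0<M$. Write $a(X(t))=\tilde a(U(t))$ there, so that $\alpha\le\tilde a\le\beta$. Integrating (3) from the endpoint at which $U=M$ gives

$$
K(W(t))=\int_{U(t)}^M\tilde a(y)f(y)\,dy\qquad(t_{i-1}\le t\le t_i). \tag{4}
$$

Suppose first that $\int_{u_0}^\infty f=\infty$. At the other endpoint, (4) reads $\int_m^M\tilde af=0$. Hence $\alpha\int_{u_0}^Mf\le\beta\int_0^{u_0}|f|$, which bounds $M$.

Suppose next that $\int_{u_0}^\infty f<\infty$. Choose $r>u_0$ with $\beta\int_r^\infty f\le K(\pi/4)$. Wherever $U\ge r$, (4) gives $|W|\le\pi/4$, and so $|\dot U|\le\dot X$. Since $X$ increases by at most $1$, we get $M\le r+1$.

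In both cases $M\le R$ for a constant $R$ depending only on $a$ and $f$. Finally, $U$ is monotone on each of the $j$ intervals, so

$$
t_j\le\int_0^{t_j}(\dot X+|\dot U|)\,dt\le1+jR.\qquad∎
$$

**Lemma 3 (small oscillations).** *If $d$ is close enough to $u_0$, then $t_k<1$.*

*Proof.* The functions $P=(U-u_0)/(d-u_0)$ and $Q=W/(d-u_0)$ solve

$$
\dot P=\frac{s(W)}{W}\,Q,\qquad \dot Q=-a(X)\frac{f(U)}{U-u_0}\,P,\qquad (P,Q)(0)=(1,0),
$$

where the quotients are extended by continuity. As $d\to u_0$, we have $(X,U,W)\to(t,u_0,0)$ uniformly on $[0,1]$. The two coefficients of this linear system therefore tend uniformly to $1$ and $-f'(u_0)a(t)$. Hence $Q\to\phi'$ uniformly on $[0,1]$, where

$$
-\phi''=\lambda a\phi,\qquad\phi(0)=1,\quad\phi'(0)=0,\qquad\lambda=f'(u_0).
$$

We now use Sturm's oscillation theorem in Prüfer's form [5, Chapter 8]. For $\lambda>0$, write $(\phi,\phi')=\rho(\cos\vartheta,-\sin\vartheta)$ with $\rho>0$ and $\vartheta(0)=0$. Then $\vartheta'>0$, and $\vartheta(1)$ is strictly increasing in $\lambda$ and equals $k\pi$ at $\lambda=\lambda_{k+1}$.

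In our case $\vartheta(1)>k\pi$, so $\phi'$ changes sign at least $k$ times in $(0,1)$. For $d$ close to $u_0$ the same is true of $Q$, and hence of $W$. ∎

## 3. Shooting

**Proposition 4.** *Let $1\le j\le k$, and let $I$ be either $(0,u_0)$ or $(u_0,\infty)$. There is $d\in I$ for which $t_j<\infty$ and $X(t_j)=1$.*

*Proof.* We now indicate the dependence on $d$. The function $W_d$ depends continuously on $d$ in $C^1_{\rm loc}$, always vanishes at $0$, and has only simple zeros. Therefore $t_j:I\to(0,\infty]$ is continuous. Let

$$
A=\{d\in I:\ t_j(d)<\infty\ \text{ and }\ X_d(t_j(d))\le1\}.
$$

* *$A$ is nonempty.* This follows from Lemma 3, because $X_d(t)\le t$.
* *$A$ is closed in $I$.* This follows by continuity, because $t_j\le1+jR$ on $A$ by Lemma 2.
* *$A\ne I$.* By Lemma 2, $A$ contains no $d>R$. Nor does it contain any small $d$. Indeed, $U_d\to0$ uniformly on $[0,1+jR]$ as $d\to0$, whereas for $d\in A$ the function $U_d$ takes the value $u_0$ in that interval.

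Since $I$ is connected, some $d\in A$ is not an interior point of $A$. Every $d\in A$ with $X_d(t_j(d))<1$ is interior, by continuity. So this $d$ satisfies $X_d(t_j(d))=1$. ∎

## 4. Proof of the theorem

Given $j$ and $\eta$, take $d$ from Proposition 4 with $\operatorname{sgn}(d-u_0)=\eta$, and put $T=t_j$.

**Definition of $u$.** For $i=1,\dots,j$, Lemma 1 shows that

$$
S_i=\{\sigma_i\}\cup\{t\in[t_{i-1},t_i]:\ |W(t)|\ge\pi/2\}
$$

is a compact interval $[\sigma_i^-,\sigma_i^+]\subset(t_{i-1},t_i)$, possibly a single point. Both $X$ and $s(W)$ are constant on $S_i$. Let $x_i$ be the value of $X$ there.

On $G=[0,T]\setminus\bigcup_iS_i$ we have $|W|<\pi/2$, and so $\dot X>0$. Hence $0<x_1<\dots<x_j<1$, and $X$ is a $C^1$ diffeomorphism of $G$ onto $\Omega$. Define

$$
u(X(t))=U(t)\quad(t\in G),\qquad u(x_i)=u_0\quad(1\le i\le j).
$$

Then $u$ is bounded and piecewise monotone, so $u\in BV(0,1)$. Also $\inf u\ge\min_{[0,T]}U>0$.

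**Properties (a) and (b).** Put $z=u'/\sqrt{1+u'^2}$ on $\Omega$. On $G$, system (2) gives

$$
u'(X)=\tan W,\qquad z(X)=\sin W,\qquad z'(X)=\dot W=-a(X)f(U). \tag{5}
$$

Since $W$ is $C^1$ and $W(0)=W(T)=0$, this proves (a). Property (b) follows from Lemma 1.

**Property (c).** If $|W(\sigma_i)|<\pi/2$, then $S_i=\{\sigma_i\}$ and $\dot X(\sigma_i)>0$. So (5) remains valid across $\sigma_i$, and (i) holds.

Otherwise $W(\sigma_i^\pm)=\eta_i\pi/2$, so $u'(x)\to\eta_i\cdot\infty$ as $x\to x_i$. The inequalities in (ii) hold because $u(x_i^\pm)=U(\sigma_i^\pm)$ and $\eta_iU$ is increasing on $S_i$. By the mean value theorem, the one-sided difference quotients based at $u(x_i^\pm)$ tend to $\eta_i\cdot\infty$. By the inequalities, so do those based at $u(x_i)=u_0$. Thus (ii) holds.

**Property (d).** The function $E=K(W)+a(X)F(U)$ is continuous on $[0,T]$, and $E=\mathcal E(X)$ on $G$ by (5). Since $a(X)$ is constant on $S_i$, identity (3) shows that $E$ is constant on $S_i$. Hence

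$$
\mathcal E(x_i^-)=E(\sigma_i^-)=E(\sigma_i^+)=\mathcal E(x_i^+).
$$

**Inequality (1).** We use the usual calibration by the unit tangent. Since $s(W)$ is constant on each $S_i$, the function $z$ extends continuously to $[0,1]$, and

$$
z(X)=\dot U,\qquad\sqrt{1-z(X)^2}=\dot X\qquad\text{on all of }[0,T]. \tag{6}
$$

By (5), $z$ is Lipschitz, $z'=-af(u)$ on $\Omega$, and $z(0)=z(1)=0$. For $v\in BV(0,1)$ set

$$
\Lambda(v)=\int_0^1\big(-vz'+\sqrt{1-z^2}\big)\,dx .
$$

First, $J(v)\ge\Lambda(v)$ for every $v$. To see this, choose $z_n\in C_c^1(0,1)$ with $z_n\to z$ in $W^{1,1}$, and hence uniformly. After multiplying by constants that tend to $1$, we may assume that $|z_n|<1$. Choose $\chi_n\in C_c^1(0,1)$ with $0\le\chi_n\le1$ and $\chi_n\to1$ pointwise. The pairs $(g,h)=(-z_n,\chi_n\sqrt{1-z_n^2})$ are admissible in the definition of $J(v)$. Since $v$ is essentially bounded, the corresponding integrals tend to $\Lambda(v)$.

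Second, $J(u)\le\Lambda(u)$. Let $g$ be Lipschitz with $g(0)=g(1)=0$, and let $h$ be continuous. Substitute $x=X(t)$, recall that $X$ is constant on each $S_i$, and integrate by parts:

$$
\int_0^1(ug'+h)\,dx=\int_0^T\Big(U\,\frac{d}{dt}g(X)+h(X)\dot X\Big)dt=\int_0^T\big(-g(X)\dot U+h(X)\dot X\big)\,dt .
$$

If $g^2+h^2\le1$, the last integrand is at most $1$, so $J(u)\le T$. If $(g,h)=(-z,\sqrt{1-z^2})$, it equals $1$ by (6), so $\Lambda(u)=T$.

Combining the two inequalities, we obtain

$$
J(v)-J(u)\ge\Lambda(v)-\Lambda(u)=\int_0^1a\,f(u)(v-u)\,dx .
$$

This is (1), and the theorem is proved. ∎

## 5. Two remarks

**Which crossings are jumps.** The proof gives $\mathcal E(x_i)=K(W(\sigma_i))$ for the extended energy, and $K(\pi/2)=1$. So the energy determines the type of each crossing:

* If $\mathcal E(x_i)<1$, the crossing is of class $C^2$.
* If $\mathcal E(x_i)=1$, then $u$ is continuous at $x_i$ and has a vertical tangent there.
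* If $\mathcal E(x_i)>1$, then $u$ jumps, and $a(x_i)F(u(x_i^\pm))=\mathcal E(x_i)-1$.

**A case not covered by [2].** Take $a\equiv1$ and $f(y)=\mu\,y(y-1)e^{-3y}$ with $\mu>e^3k^2\pi^2$. Then $u_0=1$ and $f'(1)=\mu e^{-3}>k^2\pi^2=\lambda_{k+1}$, so the theorem gives $2k$ solutions. Condition $(f_{\rm ap})$ fails because $F(\infty)-F(0)=\int_0^\infty f=-\mu/27<0$. Condition $(f_{\rm ap})'$ fails because $|f(1/2)|=\mu e^{-3/2}/4>1$.
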